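# A short proof of the covering theorem for triangular grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basit, Clifton and Horn gave an asymptotic formula, for all $d\ge k-2$, for the number of hyperplanes needed to cover a $d$-dimensional triangular grid $k$ times. We give a short, self-contained proof that treats both ranges of their theorem together. It removes the error term from the lower bound and avoids an incorrect step in the original argument.

## 1. Introduction

Let
$$T_d(n)=\{x\in\mathbb Z_{\ge0}^d : x_1+\dots+x_d\le n-1\}.$$
A *$k$-cover* is a multiset of affine hyperplanes such that every point of $T_d(n)$ lies on at least $k$ of them. Let $f(n,d,k)$ be the least size of a $k$-cover.

### Previous results

Basit, Clifton and Horn [2] introduced this problem, following work on cubes and rectangular grids [1, 3, 5]. Their main theorem [2, Theorem 3.6] states that
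$$
f(n,d,k)=
\begin{cases}
\left(1+\dfrac{k-1}{d-k+2}\right)n+O_{d,k}(1) & \text{if } k\ge2,\ d\ge 2k-3,\\[2ex]
\left(2+\dfrac{2k-3-d}{2d+3-k}\right)n+O_{d,k}(1) & \text{if } k\ge3,\ k-2\le d\le 2k-3.
\end{cases}
\tag{1}
$$
They also give exact values for $k\le2$, and for $d=2$, $k\le4$. Bishnoi and Nene [4] later studied more general half-grids. I know of no argument for (1) other than the one in [2].

### The result

**Theorem 1.** *Let $n,d,k\ge1$ and $D=d+1$. Suppose that $q\in\{1,2\}$ satisfies*
$$(q-1)D\le 2(k-1)\le qD. \tag{2}$$
*Put*
$$M=qD-k+1,\qquad C=C_q(D,k)=\frac{q(q+1)D}{2M}.$$
*Then*
$$Cn\ \le\ f(n,d,k)\ \le\ CM\lceil n/M\rceil .$$

The cases $q=1$ and $q=2$ give the two lines of (1). The error term lies between $0$ and $3(d+1)$, and it vanishes whenever $M$ divides $n$.

### What is new

The lower bound in [2] rests on separate theorems for $k\le3$ and for the plane, and the planar one uses the solution of a fractional covering problem. It then treats five regimes:
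$$d>2k-3,\quad d=2k-3,\quad d=2k-4,\quad d=2k-5,\quad d\le2k-6.$$
The calculations for two of them are omitted.

Here the lower bound has two steps. A single slicing inequality reduces everything to the slopes $C=2$ and $C=3$. A single induction, which removes two coordinates at a time, settles both slopes. That induction is the main new idea. No linear programming or outside result is used.

The new induction also closes a gap. For $d=2k-3$ and for $d\le 2k-6$, the July 2023 arXiv version of [2] uses the assertion that a non-bounding hyperplane meets at most $d$ of the $d+1$ facets. The other regimes depend on these two. The assertion fails for $d\ge3$. For example, in $T_3(5)$ the plane $x_1+x_2=2$ contains
$$(0,2,1),\quad(2,0,1),\quad(1,1,0),\quad(1,1,2),$$
which are relative interior points of the four facets.

Three ingredients are adapted from [2]: the upper-bound construction, slicing at the first level of low multiplicity, and the count on the boundary of a triangle. Lemma 3 is a weighted form of the folklore boundary count for covering a rectangular grid by oblique lines.

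### Notation

Adding a slack coordinate identifies $T_d(n)$ with
$$G_D(n)=\{x\in\mathbb Z_{\ge0}^D : x_1+\dots+x_D=n-1\}.$$
Hyperplanes are taken in the affine space $\sum x_i=n-1$ and are always counted with multiplicity. Each has an equation $\sum c_ix_i=\text{const}$ in which the $c_i$ are not all equal. Whether $c_i=c_j$ does not depend on the choice of equation.

Write $z_+=\max(z,0)$. If $m(x)$ hyperplanes of a given family pass through $x$, the *$k$-deficit* of a set $P$ is
$$\sum_{x\in P}(k-m(x))_+ .$$
A *grid line* is a subset of $G_D(n)$ obtained by fixing all but two coordinates.

## 2. The upper bound

Let $b=\lceil n/M\rceil$. For each $1\le i\le D$ and $1\le j\le q$, take the hyperplanes $x_i=c$ for $c=0,\dots,jb-1$. This gives $Dbq(q+1)/2=CMb$ hyperplanes.

Every $x\in G_D(n)$ satisfies $\sum_i\lfloor x_i/b\rfloor\le (n-1)/b<M$. The number of hyperplanes through $x$ is therefore
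$$\sum_i\bigl(q-\lfloor x_i/b\rfloor\bigr)_+\ \ge\ qD-(M-1)=k .$$

## 3. The lower bound

The following statement is proved in Section 4.

**Proposition 2.** *Let $\rho\in\{2,3\}$ and $D\ge2$, and suppose that $k=1+(\rho-1)D/2$ is an integer. For any $N$ hyperplanes, some grid line of $G_D(n)$ has $k$-deficit at least $(\rho n-N)/2$. In particular, every $k$-cover has size at least $\rho n$.*

We deduce the lower bound in Theorem 1 by induction on $D$, with $q$ fixed. Note that (2) gives $q\le C\le q+1$. Take a $k$-cover of size $N$.

If $D=2$, the hyperplanes are points, so $N\ge kn=Cn$. If $2(k-1)$ equals $D$ or $2D$, then $C$ equals $2$ or $3$ respectively, and Proposition 2 applies.

Otherwise $D\ge3$, and either
$$q=1,\quad 0\le2(k-1)\le D-1,\qquad\text{or}\qquad q=2,\quad D+1\le2(k-1)\le2D-2.$$
In both cases $(D-1,k-j)$ satisfies (2) for every $0\le j<q$.

Choose a coordinate $x_i$ for which the number $S$ of hyperplanes of the form $x_i=\text{const}$ is at most $N/D$. For $0\le j<q$, let $s_j$ be the least nonnegative integer such that the hyperplane $x_i=s_j$ is used at most $j$ times. Each of the levels $0,\dots,s_j-1$ is used a $(j+1)$st time, so $\sum_j s_j\le S$.

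If $s_j<n$, the slice $x_i=s_j$ is a copy of $G_{D-1}(n-s_j)$, and the other $N-S$ hyperplanes induce a $(k-j)$-cover of it. By induction,
$$n-s_j\le \frac{N-S}{C_q(D-1,k-j)}.$$
This also holds trivially if $s_j\ge n$. Summing over $j$ gives $qn-S\le w(N-S)$, where
$$w=\sum_{j=0}^{q-1}\frac1{C_q(D-1,k-j)}
=\sum_{j=0}^{q-1}\frac{2(M-q+j)}{q(q+1)(D-1)}
=\frac1{D-1}\left(\frac{2M}{q+1}-1\right).$$
Each summand is at most $1/q$, so $w\le1$. Using $S\le N/D$, we get
$$qn\le wN+(1-w)S\le\frac{1+(D-1)w}{D}\,N=\frac{qN}{C}.$$
Thus $N\ge Cn$. ∎

## 4. Proof of Proposition 2

We first need a planar count.

**Lemma 3.** *Let $U,V\subset\mathbb R$ be finite. Let $a:U\to\mathbb Z$ and $b:V\to\mathbb Z$ satisfy*
$$\alpha=\sum_u a(u)_+>0,\qquad \beta=\sum_v b(v)_+>0.$$
*Take $Y$ lines, none parallel to an axis, and let $m(u,v)$ count those through $(u,v)$. Then the sum of*
$$\bigl(a(u)+b(v)-1-m(u,v)\bigr)_+$$
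*along some row or column of $U\times V$ is at least $(\alpha+\beta-Y-2)/2$.*

*Proof.* We may assume that the claimed bound is positive. Discard all $u$ with $a(u)\le0$ and all $v$ with $b(v)\le0$. Call $a(u)+b(v)-1$ the *demand* at $(u,v)$. It is at least $\max(a(u),b(v))$.

If $U$ or $V$ is a singleton, the grid is a single row or column with total demand at least $\alpha+\beta-1$. Each line meets it at most once, and the claim follows.

Otherwise the extreme rows and columns bound a rectangle. Assign $a(u)$ to each point of the top and bottom rows, and $b(v)$ to each point of the left and right columns. These amounts total $2\alpha+2\beta$. They exceed the demand only at the four corners, by $1$ at each. Every line meets the boundary at most twice, so the unmet demand on the boundary is at least $2\alpha+2\beta-4-2Y$. One side carries at least a quarter of this. ∎

To prove the proposition, put $\Delta=\rho n-N$ and assume $\Delta>0$. We use induction on $D$ in steps of two.

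**Base $D=2$.** Here $k=\rho$. The grid is a single grid line, and its deficit is at least $\rho n-N=\Delta$.

**Base $D=3$.** Here $\rho=3$ and $k=4$. We use induction on $n$. For $n=1$ the deficit is at least $4-N\ge\Delta$.

Let $n\ge2$. If a side of the triangle is used at least three times, delete its points and three copies of it. This reduces $n$ by one and preserves $\Delta$, so induction applies.

Otherwise at most six of the lines are sides. Each of these contains $n$ of the $3(n-1)$ boundary points, and every other line contains at most two. The boundary therefore has deficit at least
$$12(n-1)-2N-6(n-2)=2\Delta,$$
so some side has deficit at least $2\Delta/3$.

**Inductive step, $D\ge4$.** Fixing $x_1+x_2$ cuts out the product of a segment and a smaller grid. We will find such a slice that has suitable dimensions and is not contained in any of our hyperplanes.

For each pair $i\ne j$, count the hyperplanes of the form $x_i+x_j=\text{const}$. Renumber the coordinates so that the pair $\{1,2\}$ has the smallest count, $E$. Divide all the hyperplanes into four classes, with sizes as follows.

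| | $c_3=\dots=c_D$ | $c_3,\dots,c_D$ not all equal |
|---|:---:|:---:|
| $c_1=c_2$ | $E$ | $R$ |
| $c_1\ne c_2$ | $S$ | $X$ |

We name each class by the letter for its size. Class $X$ contains the two disjoint families $x_1+x_3=\text{const}$ and $x_2+x_3=\text{const}$. Hence $X\ge2E$, and so $\rho E\le E+X$.

Consider integer pairs $(p,r)$ with $p+r=n+1$. They satisfy
$$(\rho p-S)+(\rho r-R)=\Delta+\rho+E+X. \tag{3}$$
When $p,r\ge1$, the slice $x_1+x_2=p-1$ is $A\times B$, where $A=G_2(p)$ has $p$ points and $B=G_{D-2}(r)$.

Put $t=\lfloor E/\rho\rfloor$, and list the pairs with
$$
\begin{aligned}
&\text{(i)}\quad p=\lfloor S/\rho\rfloor+i, &&1\le i\le t+1,\\
&\text{(ii)}\quad r=\lfloor R/\rho\rfloor+j, &&1\le j\le E-t.
\end{aligned}
$$
No pair occurs in both lists, since that would give
$$n+1\le (S+R)/\rho+E+1\le N/\rho+1<n+1 .$$
So there are $E+1$ pairs. For one of them, the hyperplane $x_1+x_2=p-1$ is not in our family. Fix that pair. Every hyperplane of class $E$ misses its slice.

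Let $k'=k-\rho+1$, which is the value of $k$ belonging to $D-2$ coordinates.

*Case (i).* Here $0<\rho p-S\le E+\rho$, so (3) gives
$$\rho r-(R+X)\ge\Delta.$$
In particular $p,r\ge1$. A hyperplane of class $S$ meets $\{u\}\times B$ for at most one $u\in A$. Since $S<\rho p$, we can choose $u$ so that at most $\rho-1$ of them meet $\{u\}\times B$.

Apply the induction hypothesis to $\{u\}\times B$ and the hyperplanes induced on it by classes $R$ and $X$. It gives a grid line with $k'$-deficit at least $\Delta/2$ for these two classes. Class $S$ covers each point of this line at most $\rho-1=k-k'$ times. So the line has $k$-deficit at least $\Delta/2$ for the whole family.

*Case (ii).* Put $\delta=\rho r-R$. Since $\rho t\ge E-\rho+1$, we have
$$0<\delta\le\rho(E-t)\le(\rho-1)(E+1)\le2E+\rho-1. \tag{4}$$
Thus $r\ge1$. Also $p\ge1$, by (3), (4) and $X\ge2E$.

Apply the induction hypothesis to $B$ and class $R$ alone. It gives a grid line $L\subseteq B$ with $k'$-deficit $\beta\ge\delta/2>0$. Renumber so that $x_3,x_4$ are the free coordinates of $L$. View $A\times L$ as a planar grid with coordinates $(x_1,x_3)$.

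Let $Y$ count the hyperplanes with $c_1\ne c_2$ and $c_3\ne c_4$. They induce lines parallel to neither axis. They include the family $x_1+x_3=\text{const}$, so $Y\ge E$.

Each of the other $S+X-Y$ hyperplanes with $c_1\ne c_2$ meets $A\times L$ in one set $\{u\}\times L$ or not at all. Let $a(u)$ be $\rho$ minus the number of these that contain $\{u\}\times L$. By (3) and (4),
$$\alpha:=\sum_{u\in A} a(u)_+\ \ge\ \rho p-(S+X-Y)\ =\ \Delta+\rho+E+Y-\delta\ >\ 0 .$$
For $v\in L$, let $b(v)$ be $k'$ minus the number of hyperplanes of class $R$ that contain $A\times\{v\}$. Then $\sum_v b(v)_+=\beta$.

Since $k=\rho+k'-1$, the summand in Lemma 3 is exactly the $k$-deficit of the point $(u,v)$ for the whole family. The rows and columns of $A\times L$ are grid lines of $G_D(n)$. Hence some grid line has $k$-deficit $\theta$ with
$$2\theta\ \ge\ \alpha+\beta-Y-2\ \ge\ \Delta+\rho+E-2-\frac\delta2\ \ge\ \Delta+\frac{\rho-3}{2}\ \ge\ \Delta-\frac12,$$
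where the third inequality uses (4). Both $2\theta$ and $\Delta$ are integers, so $2\theta\ge\Delta$.

This proves Proposition 2 and completes the proof of Theorem 1. ∎

## 5. The exact values

Because the lower bound has no error term, it also gives the exact results of [2, Theorems 2.3 and 3.1(a),(b)].

**Corollary 4.** *For all $n,d\ge1$,*
$$f(n,d,1)=n,\qquad f(n,d,2)=n+\lceil n/d\rceil .$$
*For all $n\ge2$,*
$$f(n,2,3)=\lceil 9n/4\rceil,\qquad f(n,2,4)=3n .$$

*Proof.* Each value equals $\lceil Cn\rceil$, so only constructions are needed. For $k=1$, take $n$ parallel hyperplanes.

For the rest, allow unequal widths in Section 2. Given integers $0=s_{i0}\le\dots\le s_{iq}$, take the hyperplanes $x_i=c$ for $c=0,\dots,s_{ij}-1$, for all $i$ and $j$. If $y_i$ is the largest $j$ with $s_{ij}\le x_i$, then $x$ is covered $qD-\sum y_i$ times. So this is a $k$-cover, of size $\sum_{i,j}s_{ij}$, provided that
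$$\sum_i s_{i,y_i}\ge n\quad\text{for all } y\in\{0,\dots,q\}^D \text{ with }\sum_i y_i=M. \tag{5}$$

For $k=2$ we have $q=1$ and $M=d$. Split $n$ into $d$ widths of size at most $\lceil n/d\rceil$, and add one more width $\lceil n/d\rceil$. Any $d$ of these sum to at least $n$.

For $d=2$ and $q=2$, write $a_i=s_{i1}$ and $b_i=s_{i2}$.

If $k=4$, then (5) says that $a_1+a_2+a_3\ge n$ and $a_i+b_j\ge n$ for $i\ne j$. Take $a_i=\lceil n/3\rceil$ and $b_i=n-a_i$, noting that $a_i\le b_i$ for $n\ge2$.

If $k=3$, then (5) says that $b_i+b_j\ge n$ and $b_i+a_j+a_l\ge n$ for distinct $i,j,l$. Write $n=4t+e$ with $0\le e\le3$, and take $a=(t,t,t)+a'$ and $b=(2t,2t,2t)+b'$ as follows.

| $e$ | $0$ | $1$ | $2$ | $3$ |
|---|---|---|---|---|
| $a'$ | $(0,0,0)$ | $(0,0,0)$ | $(1,1,0)$ | $(1,1,0)$ |
| $b'$ | $(0,0,0)$ | $(1,1,1)$ | $(1,1,1)$ | $(2,2,1)$ |

The conditions hold, and the size is $9t+\lceil 9e/4\rceil=\lceil 9n/4\rceil$. ∎
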